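\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Hyperbolic Intersection Forms and the Non-BPS Attractor Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the non-BPS black hole attractor equation, with no ansatz and for any number of moduli, for every cubic prepotential whose intersection form is hyperbolic in the sense of G\aa rding. The charges may be any D0-D2-D4 or D0-D4-D6 system with D4 class in the K\"ahler cone, or an axion shift of one. All solutions are given in closed form, and all of the non-BPS ones are global minima of the black hole potential. The hypothesis is sharp: if the intersection form is not hyperbolic, the standard non-BPS solution is a saddle point for every such charge. Whether this solution attracts is therefore a property of the Calabi-Yau manifold alone. It attracts on every favourable complete intersection in a product of projective spaces, and on no manifold with a contractible del Pezzo divisor.
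\end{abstract}

\section{Introduction}

Moduli at the horizon of a BPS black hole are fixed by its charges \cite{FKS}. For a general extremal black hole they lie at a critical point of the potential $V=|Z|^2+|\mathcal DZ|^2$ \cite{FGK}. Without supersymmetry a critical point need not be a minimum. As in \cite{GIJT,TT,NTT}, we call it an attractor if it is a local minimum, with flat directions allowed.

Kallosh, Sivanandam and Soroush \cite{KSS} combined the condition
\begin{equation}\label{crit}
2\bar Z\,\mathcal D_aZ+iC_{abc}G^{b\bar b}G^{c\bar c}\,\bar{\mathcal D}_{\bar b}\bar Z\,\bar{\mathcal D}_{\bar c}\bar Z=0
\end{equation}
with the Hodge decomposition of the charge to obtain the non-BPS attractor equation. For D0-D4 charges at large volume they solved it with the ansatz $z^a=ip^at$, recovering the solution of Tripathy and Trivedi \cite{TT}. This leaves two questions: whether there are other solutions, and whether the solution found is an attractor.

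For symmetric moduli spaces the answers follow from duality \cite{BFGM,FM}. For a general cubic the Hessian has $n-1$ zero modes, where $n$ is the number of moduli \cite{TT}. Nampuri, Tripathy and Trivedi \cite{NTT} computed the quartic term along these modes for D0-D4 charges. It is a difference of two positive terms, and they asked how its sign depends on the charges and the intersection numbers. Tripathy \cite{T17} found further branches from a more general ansatz, and asked for a solution that uses none. Recently Zhang and Zhou \cite{ZZ} studied the whole ``aligned'' branch that contains these solutions. They showed that it has two phases, containing the D0-D4 and the D2-D6 charges, and studied the lifting of its zero modes. They also found unaligned minima in two-modulus models.

Here we give global answers to both questions. Let $N(y)=\frac16d_{abc}y^ay^by^c$ be the volume. It is \emph{hyperbolic} if, for a K\"ahler class $y$, the polynomial $\lambda\mapsto N(\lambda y-v)$ has only real roots for every real $v$. In Section 2 we relate this property to a quartic form $\Delta$. We also define the charges of \emph{positive type}, which include those named in the abstract, and an invariant $I$ of these charges. When $I>0$ such a charge is that of a D6 brane and an anti-D6 brane with fluxes $x_0\pm\omega/2$ and real multiplicities $\alpha,\beta$. Section 3 puts the attractor equation in algebraic form.

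In Section 4 we prove the following, for every charge of positive type with $I>0$.
\begin{itemize}
\item[(A)] If $N$ is hyperbolic, then $V\ge\sqrt I$ on the entire moduli space, and the aligned solution attains the bound.
\item[(B)] If $N$ is not hyperbolic, the aligned solution is a saddle point.
\end{itemize}
In Section 5 we solve the equation.
\begin{itemize}
\item[(C)] If $N$ is hyperbolic, a charge of positive type has no non-BPS solution when $I\le0$. When $I>0$ its solutions are exactly
\begin{equation}\label{sol}
z(\sigma)=x_0+\tfrac12\,(i\sech\phi-\tanh\phi),\qquad \phi=\phi_0\,\omega+\sigma,\qquad \phi_0=\tfrac13\log\frac\beta\alpha,
\end{equation}
where $\sigma$ is traceless and $\Delta_\omega(\sigma)=0$. All of them have $V=\sqrt I$.
\end{itemize}
The functions of $\phi$ are evaluated in an algebra with unit $\omega$, defined below. The aligned solution is $z(0)$. It is the only solution if and only if there is no real $f\ne0$ with $d_{abc}f^bf^c=0$.

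To our knowledge the hyperbolicity criterion, the bound (A) and the classification (C) are new outside the symmetric models. The quartic expansion used for (B) belongs to the local theory of \cite{NTT,ZZ}, and we claim no priority for it. We end with Calabi-Yau examples and a discussion of what remains open.

\section{Cubic Forms and Charges}

The moduli are $z=x+iy$ with $x\in\R^n$ and $y\in\mathcal K$. Here $\mathcal K$ is a connected open cone on which $N>0$ and $h=-\partial^2\log N$ is positive definite, such as a K\"ahler cone. The K\"ahler potential is $K=-\log 8N(y)$, so $G_{a\bar b}=h_{ab}/4$. We write $N'$ for the gradient of $N$.

\medskip\noindent{\it Frames}

\noindent Fix $y$ and put $N_y=N/N(y)$ and $\one=y$. Define
\begin{equation}
\ip uv=h_y(u,v),\qquad \ip{u\circ v}w=\tfrac12\partial_u\partial_v\partial_w\log N(y),\qquad \tr v=\ip\one v .
\end{equation}
We call this the frame at $y$. The product $\circ$ is commutative with unit $\one$, and $\tr\one=3$. The \emph{eigenvalues} of $v$ are the three roots of $N_y(\lambda\one-v)$. Their first three power sums are $\tr v$, $|v|^2$ and $\ip v{v\circ v}$.

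For traceless $u,v$ let $u\star v$ be the traceless part of $u\circ v$. For any $u,v$ define $v^\#$ by $\ip{v^\#}w=\partial_wN_y(v)$, and put $u\times v=(u+v)^\#-u^\#-v^\#$. For traceless $v$,
\begin{equation}\label{expand}
\begin{aligned}
N_y(\lambda\one+v)&=\lambda^3-\tfrac12\lambda|v|^2+\tfrac13\ip v{v\star v},\\
(\lambda\one+v)^\#&=(\lambda^2-\tfrac16|v|^2)\one-\lambda v+v\star v .
\end{aligned}
\end{equation}
All these operations are extended complex-linearly, and $|w|^2=\ip w{\bar w}$. On real traceless vectors we define
\begin{equation}
\Delta_y(v)=\tfrac16|v|^4-|v\star v|^2 .
\end{equation}
In the STU model, $N=y_1y_2y_3$ at $y=(1,1,1)$, the product $\circ$ is componentwise and $\Delta\equiv0$.

\medskip\noindent{\it Hyperbolic Forms}

\noindent We say that $N$ is hyperbolic at $y$ if all real vectors have real eigenvalues in the frame at $y$. The following are equivalent, with $u,v$ ranging over real traceless vectors:
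\begin{equation}\label{equiv}
N\text{ is hyperbolic at }y\quad\Longleftrightarrow\quad 6|u\star v|^2\le|u|^2|v|^2\quad\Longleftrightarrow\quad\Delta_y\ge0 .
\end{equation}
Indeed, by the discriminant of \eqref{expand}, hyperbolicity means $|\ip v{v\star v}|\le|v|^3/\sqrt6$. Banach's theorem \cite{Banach} says that a symmetric trilinear form on a Euclidean space has the same norm as its restriction to the diagonal, which gives the second condition. The second gives the third on setting $u=v$, and the third gives the first by the Cauchy-Schwarz inequality.

We use G\aa rding's theorem \cite{Garding}. If a form is hyperbolic at $y$, the vectors with positive eigenvalues form a convex cone $\Gamma$, which is the component of $\{N>0\}$ containing $y$. The form is hyperbolic at every point of $\Gamma$, with the same cone. Its derivative along a vector of $\Gamma$ is hyperbolic, with a cone containing $\Gamma$.

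Thus $N$ is hyperbolic at every point of $\mathcal K$ or at none. In the first case $\mathcal K\subset\Gamma$ and $h>0$ on all of $\Gamma$. To see the latter, note that $h_y(v,v)$ is the sum of the squared eigenvalues, so it vanishes only if $\pm v\in\bar\Gamma$, a condition independent of $y$. For hyperbolic $N$ we therefore enlarge $\mathcal K$ to $\Gamma$. The physical solutions are those that lie over the original cone.

\medskip\noindent{\it Charges}

\noindent A charge $\gamma=(p^0,p^a,q_a,q_0)$ has $Z=e^{K/2}W$ with
\begin{equation}
W(z)=q_0-q_az^a+\tfrac12d_{abc}p^az^bz^c-p^0N(z).
\end{equation}
The conventions of \cite{TT,KSS} are recovered by $d_{abc}=-6D_{abc}$ and $q_a\to-q_a$. Write $\mathbf p=(p^a)$. The combinations
\begin{equation}
k_a=\partial_aN(\mathbf p)-p^0q_a,\qquad J=(p^0)^2q_0-p^0p^aq_a+2N(\mathbf p),
\end{equation}
familiar from the BPS problem \cite{Shmakova}, are invariant under axion shifts.

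If $p^0\neq0$, we say that $\gamma$ is of type $\epsilon=\pm1$ when $k=\epsilon N'(c)$ for some $c\in\mathcal K$. If $p^0=0$, we say that it is of positive type when $\mathbf p=\pm c$ with $c\in\mathcal K$. In these two cases we set, respectively,
\begin{equation}\label{I}
I=\frac{J^2-4\epsilon N(c)^2}{(p^0)^2},\qquad I=4N(\mathbf p)\big(q_0-\tfrac12d^{ab}q_aq_b\big),
\end{equation}
where $d^{ab}$ is the inverse of $d_{abc}p^c$. A D0-D4-D6 charge with $\mathbf p\in\mathcal K$ is of positive type. Non-BPS D2-D6 charges with $p^0q_a=\partial_aN(c)$ are of negative type.

If $N$ is hyperbolic, $c$ is determined by $k$, because $-\log N$ is strictly convex on $\Gamma$ and $N$ is homogeneous. Moreover $N'(c)\cdot f$ is $N(c)$ times the trace of $f$ in the frame at $c$. A charge of positive type therefore satisfies
\begin{equation}\label{pos}
k\cdot f>0\qquad\text{for all }f\in\bar\Gamma\setminus\{0\}.
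\end{equation}

Let $\ch U=(1,U,N'(U),N(U))$, the charge with $W=N(U-z)$. For any $N$, the charges of type $\epsilon$ with $I>0$ are exactly
\begin{equation}\label{dec}
\gamma=\alpha\ch U_+-\epsilon\beta\ch U_-,\qquad U_\pm=x_0\pm\tfrac12\omega,\qquad \alpha\beta>0,\quad\omega\in\mathcal K .
\end{equation}
In one direction, substitution of \eqref{dec} gives
\begin{equation}\label{data}
p^0=\alpha-\epsilon\beta,\quad k=\epsilon\alpha\beta N'(\omega),\quad J=\epsilon(\alpha+\epsilon\beta)\sqrt I,\quad \sqrt I=\alpha\beta N(\omega).
\end{equation}
Conversely, given $\gamma$, solve the first and third equations for $\alpha,\beta$. Then $\alpha\beta=N(c)^2/I>0$, and $\omega=c/\sqrt{\alpha\beta}$ solves the other two. Fix $x_0$ by matching $p^a$ if $p^0\ne0$, and by $q_a=d_{abc}p^bx_0^c$ if $p^0=0$. The remaining charges then agree because $k$, $J$ and $I$ do. This also shows that $\gamma$ and $c$ determine the decomposition. Since $V$ is even in $\gamma$, we may take $\alpha,\beta>0$.

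\section{The Attractor Equation}

At $z=x+iy$ we work in the frame at $y$, and define dressed charges $(p,P,Q,q)$ by
\begin{equation}
W(x+\zeta)=N(y)^{1/2}\big[\,q-\ip Q\zeta+\ip P{\zeta^\#}-pN_y(\zeta)\big].
\end{equation}
They form a charge for the cubic $N_y$ with the same $I$ and the same $k=P^\#-pQ$. If $\gamma$ is given by \eqref{dec}, the dressed charge is $\alpha\ch u-\epsilon\beta\ch v$, where
\begin{equation}
u=U_+-x,\qquad v=U_--x,\qquad \ch u=(1,u,u^\#,N_y(u)).
\end{equation}
Whenever we work with dressed charges, a factor $N(y)^{1/2}$ is absorbed in $\alpha$, $\beta$, $c$ and $J$.

Evaluating $W$ and $\mathcal D_aW=(\partial_a+\partial_aK)W$ at $\zeta=i\one$ gives $W=2N(y)^{1/2}\bar b$ and $\mathcal DW=-iN(y)^{1/2}\bar Y$, where
\begin{equation}
b=\tfrac12\big[q-\tr P+i(\tr Q-p)\big],\qquad Y=P+iQ-\tfrac12\big[q+\tr P+i(p+\tr Q)\big]\one .
\end{equation}
Hence $|Z|^2=\frac12|b|^2$ and $|\mathcal DZ|^2=\frac12|Y|^2$, and the potential takes the known form \cite{CFM}
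\begin{equation}\label{V}
V=\tfrac12\big(p^2+|P|^2+|Q|^2+q^2\big).
\end{equation}

A variation $\delta x=\eta$ gives $\delta P=-p\eta$, $\delta Q=-P\times\eta$ and $\delta q=-\ip Q\eta$. A variation $\delta y=\eta$ gives $\delta\log N=\tr\eta$ and $\delta h=-2\ip{\eta\circ\cdot}{\cdot}$. Therefore
\begin{align*}
\delta_xV&=-\ip\eta{pP+P\times Q+qQ},\\
\delta_yV&=\tfrac12(p^2+|P|^2-|Q|^2-q^2)\tr\eta-\ip\eta{P\circ P-Q\circ Q}.
\end{align*}
Setting $\delta_yV=0$ for $\eta=\one$ gives $|P|^2-|Q|^2=3(q^2-p^2)$. The critical points are thus the solutions of
\begin{equation}\label{real}
P\circ P-Q\circ Q=(q^2-p^2)\one,\qquad P\times Q=-pP-qQ .
\end{equation}
These combine into $Y^\#=b\bar Y$, which is \eqref{crit} for a cubic prepotential. Write $Y=a\one+w$ with $w$ traceless. The equation becomes (see Appendix B)
\begin{equation}\label{attr}
w\star w=aw+b\bar w,\qquad \ip ww=6(a^2-\bar ab).
\end{equation}
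We have not assumed $Z\neq0$. The aligned solutions, including the large volume solutions of \cite{TT,KSS}, are those with $w=0$.

\section{Hyperbolicity and Attractiveness}

For a charge \eqref{dec} we have $\sqrt I=\alpha\beta\,[N_y(u)-\ip{u^\#}v+\ip u{v^\#}-N_y(v)]$. Completing squares in \eqref{V} gives an identity valid for any cubic:
\begin{equation}\label{master}
\begin{aligned}
V-\sqrt I={}&\tfrac12\Big[(\alpha N_y(u)-\beta)^2+|\alpha u^\#+\beta v|^2+|\alpha u-\beta v^\#|^2+(\alpha+\beta N_y(v))^2\Big]\\
&-\epsilon\alpha\beta\Big[1+\ip uv+\ip{u^\#}{v^\#}+N_y(u)N_y(v)\Big].
\end{aligned}
\end{equation}
Let $t=e^{\phi_0}$. At the aligned point $z(0)=x_0+\frac12(i\sech\phi_0-\tanh\phi_0)\,\omega$ we have $u=t\one$ and $v=-\one/t$. Both brackets vanish there, so $V=\sqrt I$.

\subsection{The Global Bound}

To prove (A) we must show, for hyperbolic $N$, that the dressed charge $\alpha\ch u-\beta\ch v$ satisfies
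\begin{equation}\label{bound}
V\ge\alpha\beta N_y(u-v)\qquad\text{whenever }\alpha,\beta>0,\quad u-v\in\Gamma .
\end{equation}
We first check this for one symmetric model, where it is known, and then reduce the general case to that one.

\medskip\noindent{\it The Determinant Model}

\noindent Let $N=\det$ on real symmetric $3\times3$ matrices, in the frame at the identity. Then $\ip uv=\tr uv$ and $u^\#=\adj u$, and the Euclidean product of $\ch u$ and $\ch v$ is $\det(1+uv)$. Put
\[
X_1=(1+u^2)^{-1/2}(1+uv)(1+v^2)^{-1/2},\qquad X_2=(1+u^2)^{-1/2}(u-v)(1+v^2)^{-1/2}.
\]
Multiplying out gives $X_1^TX_1+X_2^TX_2=1$. The singular values are therefore $\cos\theta_i$ and $\sin\theta_i$, and $|\det X_1|+|\det X_2|\le\cos(\theta_1-\theta_2)\le1$. It follows that
\[
V\ge\alpha\beta\big(|\ch u|\,|\ch v|-\det(1+uv)\big)\ge\alpha\beta\det(u-v).
\]

\medskip\noindent{\it The General Case}

\noindent By continuity we may assume $p=\alpha-\beta\ne0$. We use the theorem of Helton and Vinnikov \cite{HV,LPR}: a real ternary form of degree $d$, hyperbolic at $(1,0,0)$ and equal to one there, is $\det(x_11+x_2A+x_3B)$ for some real symmetric $d\times d$ matrices $A,B$.

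Apply this to $N_y(x_1\one+x_2u+x_3v)$. The assignment $\one\mapsto1$, $u\mapsto A$, $v\mapsto B$ preserves the eigenvalues, and hence the norms, of all linear combinations. It embeds $\mathfrak s=\mathrm{span}(\one,u,v)$ isometrically in the determinant model, with $N_y=\det$ on $\mathfrak s$.

The space $\mathfrak s$ contains $P$ and $c$. Let $\tilde Q$ be the orthogonal projection of $Q$ on $\mathfrak s$, and regard $(p,P,\tilde Q,q)$ as a charge of the determinant model. It has the same $J$ as before, and its potential satisfies $\tilde V\le V$. Its invariant $\tilde k=\adj P-p\tilde Q$ satisfies
\begin{equation}\label{agree}
\tr(\tilde kf)=k\cdot f\qquad\text{for }f\in\mathfrak s .
\end{equation}
There are two cases.

Suppose first that $|2\det P-p\ip P{\tilde Q}|\le\frac12|p|(|P|^2+|\tilde Q|^2)$. Since $|pq|\le\frac12(p^2+q^2)$, we get $|J|\le|p|\tilde V$. Then $I\le J^2/p^2\le V^2$, as required.

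Suppose instead that this inequality fails. Reversing the sign of all charges, or of $P$ and $q$ alone, preserves $\tilde V$, $\tilde k$ and $J^2$. We may therefore assume $p>0$ and $4\det P>p|P+\tilde Q|^2$. Write
\begin{equation}
\tilde k=(\adj P+pP)-p(P+\tilde Q).
\end{equation}
In an eigenbasis of $P$ the first term is diagonal. Its entries $\det P/P_i+pP_i$ have the signs of the eigenvalues $P_i$, and modulus at least $2\sqrt{p\det P}$. The second term has operator norm strictly smaller than this.

Since $\det P>0$, either $P$ is positive definite or $P_1>0>P_2,P_3$. In the latter case $\tilde k_{22},\tilde k_{33}<0$. Then $f=P_1\one-P\in\mathfrak s\cap\bar\Gamma$ has $\tr(\tilde kf)<0$, contradicting \eqref{pos} and \eqref{agree}. So $P$ is positive definite, and hence so is $\tilde k$.

The arithmetic-geometric mean inequality now gives
\[
3\det c=\tr(\tilde kc)\ge3(\det\tilde k\,\det c)^{1/3},\qquad\text{so}\qquad \det\tilde k\le(\det c)^2 .
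\]
Also $\tilde k=\adj\tilde c$ for a positive definite $\tilde c$ with $(\det\tilde c)^2=\det\tilde k$. The new charge is thus of positive type, with
\[
\tilde I=\frac{J^2-4\det\tilde k}{p^2}\ge I>0 .
\]
It has a decomposition \eqref{dec} in the determinant model, where the bound is already proved. Hence $V\ge\tilde V\ge\tilde I^{1/2}\ge I^{1/2}$. This proves (A).

\subsection{The Unstable Cases}

Now let $N$ and $\epsilon$ be arbitrary. Near $z(0)$ put
\[
\rho=v+\frac{u^\#}{N_y(u)},\qquad \mu=\frac\alpha\beta N_y(u)-1,\qquad u=\lambda\one+s,\quad\tr s=0 .
\]
The quantities $\rho,\mu,s$ vanish at $z(0)$, and their first variations there are
\[
\delta\rho=(t^{-2}-1)\delta x+2t^{-1}\delta y,\qquad \delta\mu=-t^{-1}\tr(\delta x+t\,\delta y),\qquad \delta s=-(\delta x+t\,\delta y)_\perp ,
\]
where $\perp$ denotes the traceless part. If the last two vanish, then $\delta x=-t\,\delta y$ and $\delta\rho=(t+t^{-1})\delta y$. So $(\rho,\mu,s)$ are local coordinates, once the traceless spaces at nearby points are identified by projection along $\omega$.

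From \eqref{expand},
\begin{equation}
E:=u^{\#\#}-N_y(u)u=O(|s|^3),\qquad \Phi:=N_y(u^\#)-N_y(u)^2=-\tfrac12\lambda^2\Delta_y(s)+O(|s|^5).
\end{equation}
Substituting $v=\rho-u^\#/N_y(u)$, the second bracket of \eqref{master} becomes exactly
\[
\frac{2\Phi}{N_y(u)^2}-\frac{\ip E\rho}{N_y(u)}+N_y(u)N_y(\rho).
\]
Both brackets vanish to at least second order at $z(0)$, so this point is critical.

The first two squares in \eqref{master} are $\beta^2\mu^2$ and $\beta^2|\rho+\mu u^\#/N_y(u)|^2$. Their sum is at least a positive multiple of $|\rho|^2+\mu^2$. When $\rho=\mu=0$, the other two squares are multiples of $|E|^2$ and $\Phi^2$, and so are $O(|s|^6)$. Write $s=t\sigma/(t+t^{-1})$, and note that $\alpha\beta=\sqrt I/(t+t^{-1})^3$ at $z(0)$. For some $C>0$ we obtain, near $z(0)$,
\begin{equation}\label{quartic}
\frac V{\sqrt I}\ \ge\ 1+C(|\rho|^2+\mu^2)+\frac{\epsilon\,\Delta_\omega(\sigma)}{8\cosh^3\phi_0}+O(|\sigma|^5),
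\end{equation}
with equality up to $O(|\sigma|^5)$ when $\rho=\mu=0$.

Thus $z(0)$ is a saddle point if $\epsilon\Delta_\omega$ takes a negative value, and a strict local minimum if $\epsilon\Delta_\omega$ is positive definite. If $N$ is not hyperbolic, \eqref{equiv} shows that $\Delta_\omega$ takes a negative value for every $\omega\in\mathcal K$. This proves (B).

If $N$ is hyperbolic, the same formula shows that an aligned solution of \emph{negative} type is a saddle point unless $\Delta_\omega\equiv0$. By Appendix A, $\Delta_\omega\equiv0$ implies the adjoint identity $u^{\#\#}=N_\omega(u)u$, which singles out the Jordan algebra models \cite{GST}. In every other model, aligned attractors exist for at most one of the two types.

\section{Solving the Attractor Equation}

In Sections 5.1 and 5.2, $N$ is hyperbolic. The identities \eqref{key}, \eqref{avg} and \eqref{kform} are derived from \eqref{attr} in Appendix B.

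\subsection{Arbitrary Charges}

Consider any solution of \eqref{attr}, and put
\begin{equation}
M=|w|^2,\qquad R=|\mathcal DZ|^2-3|Z|^2=\tfrac12\big(M+3|a|^2-3|b|^2\big).
\end{equation}
Let $v_\theta$ and $v'_\theta$ be the real and imaginary parts of $e^{i\theta}w$. The attractor equation determines their product, and gives
\begin{equation}\label{key}
|v_\theta|^2|v'_\theta|^2-6|v_\theta\star v'_\theta|^2=\tfrac12R\,\big[M-6|a|^2+6\re(e^{4i\theta}ab)\big].
\end{equation}
By \eqref{equiv} this is non-negative for all $\theta$. If $R<0$, then $|b|>|a|$ and $M\le6|a|(|a|-|b|)$, which forces $a=M=0$. Every solution is therefore of one of three kinds:
\begin{enumerate}
\item[(i)] $Y=0$, which is the BPS case;
\item[(ii)] $R=0$;
\item[(iii)] $R>0$ and $M\ge6|a|(|a|+|b|)$.
\end{enumerate}

To describe case (ii), let $F=P^\#+Q^\#-qP-pQ$. Then
\begin{equation}\label{avg}
\begin{gathered}
\tr F=-R,\qquad F_\perp=w\star\bar w+\bar aw+a\bar w,\qquad \ip{F_\perp}w=4aR,\\
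\frac1{2\pi}\int_0^{2\pi}\Delta_y(v_\theta)\,d\theta=-\tfrac14|F_\perp|^2\qquad\text{if }R=0 .
\end{gathered}
\end{equation}
Since $\Delta_y\ge0$, in case (ii) we have $F=0$ and $\Delta_y(v_\theta)=0$ for all $\theta$. Both $w\star w$ and $w\star\bar w$ then lie in the span of $w$ and $\bar w$. So $\mathfrak a=\mathrm{span}(\one,P,Q)$ is closed under $\circ$, and $\Delta_y$ vanishes on its traceless part. By Appendix A, $\mathfrak a$ is a subalgebra of the STU algebra $\R^3$.

\subsection{Charges of Positive Type}

\noindent{\it Case (i)}

\noindent Here $P=-q\one$ and $Q=-p\one$. Then $k=(p^2+q^2)\one$ and $J=-2q(p^2+q^2)$, and \eqref{I} gives $I=-4(p^2+q^2)^2<0$. There is no BPS solution when $I>0$.

\medskip\noindent{\it Case (iii) Does Not Occur}

\noindent The eigenvalues of $k_\perp$ are real and sum to zero, so they are at most $\sqrt{2/3}\,|k_\perp|$. Applying \eqref{pos} to $\one$ and to $\sqrt{2/3}\,|k_\perp|\one-k_\perp$ gives
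\begin{equation}\label{cone}
\tr k>0,\qquad |k_\perp|^2\le\tfrac23(\tr k)^2 .
\end{equation}
On the other hand, with $\kappa=\re(a\bar b)$ and $g=\re(\bar bw)$, the attractor equation gives
\begin{equation}\label{kform}
\tr k=3\kappa-\tfrac12R,\qquad k_\perp=g+\tfrac12F_\perp .
\end{equation}
In case (iii) we have $0<\tr k<3\kappa$, and $\ip{F_\perp}g=4\kappa R>0$. Hence $|k_\perp|^2>|g|^2$. By \eqref{attr} and the inequality in (iii),
\[
|g|^2=\tfrac12|b|^2M+\tfrac12\re\big(\bar b^2\ip ww\big)=6\kappa^2+\tfrac12|b|^2\big(M-6|a|^2-6\re(ab)\big)\ge6\kappa^2 .
\]
So $|k_\perp|^2>6\kappa^2>\frac23(\tr k)^2$, contradicting \eqref{cone}.

\medskip\noindent{\it Case (ii)}

\noindent We compute in $\mathfrak a\subset\R^3$. This algebra contains $k$, and its idempotents lie in $\bar\Gamma$. By \eqref{pos} all three components of $k$ are positive. Put
\[
l=\tfrac12(P-Q),\qquad m=\tfrac12(P+Q),\qquad \alpha=\tfrac12(q+p),\qquad\beta=\tfrac12(q-p).
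\]
Equations \eqref{real} and $F=0$ give
\begin{equation}\label{lm}
l\circ m=\alpha\beta\one,\qquad l^\#=\alpha m,\qquad m^\#=\beta l,\qquad k=\alpha l+\beta m+l\times m .
\end{equation}

Suppose $\beta=0$. Then $m^\#=0$, so $m$ has at most one non-zero component. If $m_1\ne0$, then $l_1=0$ and $k_1=0$. If $m=0$, then $l^\#=0$ and $k=\alpha l$ again has a zero component. So $\beta\ne0$, and in the same way $\alpha\ne0$.

Now put $u=l/\alpha$ and $v=-m/\beta$. From \eqref{lm},
\begin{equation}\label{uv}
u\circ v=-\one,\quad \alpha u^\#=-\beta v,\quad \beta v^\#=\alpha u,\quad \alpha N_y(u)=\beta,\quad \beta N_y(v)=-\alpha .
\end{equation}
These relations say that $(p,P,Q,q)=\alpha\ch u-\beta\ch v$, so $k=\alpha\beta(u-v)^\#$. Since $k_1k_2k_3>0$ we have $\alpha\beta>0$, and then the components $u_i+1/u_i$ of $u-v$ have a common sign. This sign is positive, because $u_1u_2u_3=\beta/\alpha>0$.

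We have found a decomposition \eqref{dec}. Hence $I>0$, and by uniqueness $\alpha,\beta,u,v$ are the quantities that carried these names before. Write $u_i=e^{\phi_i}$ and $v_i=-e^{-\phi_i}$, with $\sum_i\phi_i=\log(\beta/\alpha)$. Then $\omega=u-v$ has components $2\cosh\phi_i$, and $x-x_0=-\frac12(u+v)$ has components $-\sinh\phi_i$.

By Appendix A, $\mathfrak a$ is also an STU subalgebra in the frame at $\omega$, with components rescaled so that $\omega=(1,1,1)$. In these components $y_i=\frac12\sech\phi_i$ and $(x-x_0)_i=-\frac12\tanh\phi_i$. This is \eqref{sol}, and $\Delta_\omega(\sigma)=0$ because $\sigma\in\mathfrak a$.

\medskip\noindent{\it The Converse}

\noindent Let $\Delta_\omega(\sigma)=0$. By Appendix A, $\sigma$ generates an STU subalgebra, in which \eqref{sol} is defined componentwise. Reversing the last step gives \eqref{uv} at $z(\sigma)$. The first bracket of \eqref{master} then vanishes, and the second equals $\prod_i(1+u_iv_i)=0$. So $V=\sqrt I$. By (A), $z(\sigma)$ is a global minimum and hence a solution. Distinct $\sigma$ give distinct points, since $\phi$ is recovered from $\tanh\phi$ in the algebra that the latter generates. This proves (C).

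Finally, if $\Delta_\omega(\sigma)=0$ with $\sigma\ne0$, the algebra generated by $\sigma$ contains a vector $f$ with components $(1,0,0)$ in some order, and $f^\#=0$. Conversely, let $f=\lambda\one+\sigma\ne0$ satisfy $f^\#=0$. Then \eqref{expand} gives $|\sigma|^2=6\lambda^2\neq0$ and $\sigma\star\sigma=\lambda\sigma$, so $\Delta_\omega(\sigma)=0$. Exact flat directions therefore exist precisely when $N'(f)=0$ for some real $f\ne0$.

\subsection{Calabi-Yau Examples}

For the D0-D4 charges of \cite{KSS} we have $x_0=\phi_0=0$, $I=4q_0N(\mathbf p)$ and $z(0)=i\mathbf p\sqrt{q_0/N(\mathbf p)}$. This is their non-BPS solution, with $D=-N(\mathbf p)$.

\medskip\noindent{\it Complete Intersections}

\noindent Let $X\subset\prod_i\mathbb P^{n_i}$ be cut out by equations of multidegrees $(a_{ji})_i$, with $a_{ji}\ge0$. Suppose that $X$ is favourable, meaning that the hyperplane classes $H_i$ span $H^2(X,\R)$. The great majority of the 7890 configurations admit such a description \cite{AGGL}. For $y=\sum_it_iH_i$,
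\begin{equation}
N(y)=\prod_j\Big(\sum_ia_{ji}\frac\partial{\partial t_i}\Big)\prod_i\frac{t_i^{n_i}}{n_i!}.
\end{equation}
The monomial is hyperbolic, with the positive orthant as its cone. If all $a_{ji}>0$, G\aa rding's theorem shows that $N$ is hyperbolic at $(1,\dots,1)$. The general case follows by taking a limit of real-rooted polynomials, since $N(1,\dots,1)>0$. So (A) and (C) hold for every favourable complete intersection.

The bicubic has $N=\frac32t_1t_2(t_1+t_2)$, with no singular direction. Each charge of positive type with $I>0$ has exactly one solution. In particular, the charges of the unaligned minima found for this manifold in \cite{ZZ} cannot be of positive type.

The tetraquadric has $N=2\sum_{i<j<k}t_it_jt_k$, whose singular directions are the four K3 fibre classes $H_i$. No three of them span a space containing a K\"ahler class, so all the algebras generated by non-zero roots of $\Delta_\omega$ are two-dimensional. The solutions form four curves that cross at $z(0)$.

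\medskip\noindent{\it Contractible Divisors}

\noindent Suppose a del Pezzo divisor $S\subset X$ is contracted to a point by a birational morphism onto a projective variety. Let $H$ be the pullback of an ample class. Then $H$ is in the closure of the K\"ahler cone, $N(H)>0$, and
\[
N(\lambda H-S)=\lambda^3N(H)-N(S),\qquad 6N(S)=K_S^2>0 .
\]
If $N$ were hyperbolic, $H$ would lie in $\Gamma$ and this polynomial would have three real roots. It has only one. By (B), the aligned solution is a saddle point for every charge of positive type with $I>0$. An example is the degree 18 hypersurface in $\mathbb P^4_{1,1,1,6,9}$, for which $2N=t_1(3t_1^2+3t_1t_2+t_2^2)$.

\section{Discussion}

The non-BPS solution of \cite{TT,KSS} is an attractor exactly when the intersection form is hyperbolic. In that case it is a global minimum, and every other solution with the same charges is joined to it by a flat direction. All these horizons have the same entropy $\pi\sqrt I$. This includes the cases in which the quartic term is only semi-definite and cannot decide the question.

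One such case is the model $N=y_1(y_2y_3-Ay_1^2)$ of \cite{NTT}, which is hyperbolic exactly for $A\ge0$. For positive charges the quartic term found there is semi-definite with the sign of $A$, in agreement with our criterion.

The criterion also has a five-dimensional meaning. The bound $|\ip v{v\star v}|\le|v|^3/\sqrt6$ is Lindemann's condition \cite{Lindemann} for the whole component of $\{N=1\}$ to have a positive metric, and such a component is geodesically complete \cite{CNS}. The four-dimensional solution therefore attracts exactly when the maximally extended very special real manifold is complete. (In those papers the word hyperbolic refers only to positivity of the metric at a point.)

Homogeneity of the moduli space does not guarantee stability. The homogeneous model $N=y_1(y_1y_2-y_3^2)$ \cite{dWVP} is hyperbolic and has a single singular direction, so $\Delta\not\equiv0$. Its aligned solutions of negative type are saddle points. The stability results for symmetric spaces thus do not extend to all homogeneous ones, contrary to the expectation in \cite{FM}.

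Our results concern the two-derivative potential with a purely cubic prepotential, and corrections can change the behaviour of the zero modes. We have not constructed the radial flows from arbitrary asymptotic moduli. Nor have we classified the solutions for non-hyperbolic forms, or those of kind (iii). When the aligned solution is a saddle point, it remains to determine whether the same charge has an attractor elsewhere in the K\"ahler cone.

\appendix

\section{STU Subalgebras}

Let $N$ be hyperbolic. By an STU subalgebra we mean a subspace containing $\one$, closed under $\circ$, with an isometric unital algebra embedding in $\R^3$. By \eqref{expand}, $N_y$ is then the product of the three components.

\medskip\noindent{\it Zeros of $\Delta$}

\noindent If $\Delta_y(v)=0$, then $\mathfrak a_v=\mathrm{span}(\one,v,v\star v)$ is an STU subalgebra. To see this, take $|v|=1$, so that $v'=\sqrt6\,v\star v$ is also a unit vector. Since $\Delta_y\ge0$, its gradient vanishes at $v$, which gives $v\star v'=v/\sqrt6$. Then $f=v+v'$ satisfies $\ip v{f\star f}=|f|^2/\sqrt6$. Since $|f\star f|\le|f|^2/\sqrt6$, the Cauchy-Schwarz inequality is saturated, and $f\star f=|f|^2v/\sqrt6$.

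These formulas express every product of $v$ and $v'$ in terms of $v$, $v'$ and the number $\ip v{v'}=\sqrt6\sum_i\lambda_i^3$, where $\lambda_i$ are the eigenvalues of $v$. The same formulas hold for the vector $(\lambda_1,\lambda_2,\lambda_3)$ in the STU model. Matching the two triples $(\one,v,v')$ preserves inner products and multiplication, and gives the embedding.

Now let $\mathfrak a\ni\one$ be closed under $\circ$, of dimension at most three, with $\Delta_y=0$ on its traceless part. Then $\mathfrak a=\mathfrak a_v$ for some $v$. This is clear in dimension one or two. In dimension three it could fail only if $v\star v=\pm v/\sqrt6$ on the whole unit circle. The sign would be constant by continuity, which is impossible because $v\star v$ is even in $v$.

\medskip\noindent{\it Change of Frame}

\noindent A subspace $\mathfrak a\ni y$ is closed under $\circ$ in the frame at $y$ if and only if $d(\mathfrak a,\mathfrak a,\mathfrak b)=0$, where $\mathfrak b$ is its orthogonal complement. This condition implies $h_{y'}(\mathfrak a,\mathfrak b)=0$ for every $y'\in\mathfrak a\cap\Gamma$. So $\mathfrak a$ is closed in the frame at $y'$ too, and its product there is determined by $N|_{\mathfrak a}$. For an STU subalgebra it is the componentwise product, after the $i$-th component is divided by $y'_i$.

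\section{Identities from the Attractor Equation}

Write $P=\tau\one+P_\perp$ and $Q=\nu\one+Q_\perp$. Then
\[
w=P_\perp+iQ_\perp,\qquad a=-\tfrac12\big[\tau+q+i(\nu+p)\big],\qquad b=\tfrac12\big[q-3\tau+i(3\nu-p)\big].
\]
By \eqref{expand}, the traceless parts and traces of \eqref{real} are
\begin{align*}
P_\perp\star P_\perp-Q_\perp\star Q_\perp&=2\nu Q_\perp-2\tau P_\perp,& |P_\perp|^2-|Q_\perp|^2&=3(q^2-p^2-\tau^2+\nu^2),\\
2P_\perp\star Q_\perp&=(\nu-p)P_\perp+(\tau-q)Q_\perp,& \ip{P_\perp}{Q_\perp}&=3(2\tau\nu+p\tau+q\nu).
\end{align*}
These are the real and imaginary parts of \eqref{attr}.

Let $T=w\star w$ and $S=\ip ww$. From \eqref{attr},
\begin{gather*}
|T|^2=(|a|^2+|b|^2)M+12\re(a^3\bar b)-12|ab|^2,\qquad \ip TT=a^2S+2abM+b^2\bar S,\\
|S|^2=36\big(|a|^4+|ab|^2-2\re(a^3\bar b)\big).
\end{gather*}
Consequently
\[
M^2-\tfrac12|S|^2-3|T|^2=2R(M-6|a|^2),\qquad 3\ip TT-\tfrac12S^2=12abR .
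\]
We have $2v_\theta\star v'_\theta=\im(e^{2i\theta}T)$, while $2|v_\theta|^2$ and $2|v'_\theta|^2$ equal $M\pm\re(e^{2i\theta}S)$. Four times the left side of \eqref{key} is therefore
\[
M^2-\tfrac12|S|^2-3|T|^2+\re\big[e^{4i\theta}\big(3\ip TT-\tfrac12S^2\big)\big],
\]
which proves \eqref{key}.

Next, $|b|^2-|a|^2=2(\tau^2+\nu^2-q\tau-p\nu)$, and \eqref{expand} gives
\[
\tr F=3(\tau^2+\nu^2-q\tau-p\nu)-\tfrac12M=-R,\qquad F_\perp=w\star\bar w-(\tau+q)P_\perp-(\nu+p)Q_\perp .
\]
The last two terms equal $\bar aw+a\bar w$. Hence $\ip{F_\perp}w=2aM+b\bar S+\bar aS=4aR$.

Since $2v_\theta\star v_\theta=w\star\bar w+\re(e^{2i\theta}T)$, the mean of $4\Delta_y(v_\theta)$ is
\[
\tfrac16M^2+\tfrac1{12}|S|^2-|w\star\bar w|^2-\tfrac12|T|^2 .
\]
If $R=0$, then $M=3|b|^2-3|a|^2$ and $|w\star\bar w|^2=|F_\perp|^2+2|a|^2M+2\re(\bar a^2S)$. On substitution all terms cancel except $-|F_\perp|^2$. This completes \eqref{avg}.

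Finally, $k=P^\#-pQ$ has
\[
\tr k=3\tau^2-3p\nu-\tfrac14(M+\re S),\qquad k_\perp=\tfrac12(w\star\bar w+\re T)-\tau P_\perp-pQ_\perp .
\]
Inserting the expressions above for $\re S$, $\re T$ and $F_\perp$, together with
$4\re(a\bar b)=3(\tau^2-\nu^2)+2(q\tau-p\nu)-(q^2-p^2)$, gives \eqref{kform}.

\end{document}
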